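\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\swapnumbers
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lm}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\newcommand{\mypar}{\par\medskip\noindent\refstepcounter{subsubsection}\textbf{(\thesubsubsection)} }

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Af}{\mathbb A_f}
\newcommand{\Zl}{\ZZ_\ell}
\newcommand{\Fl}{\FF_\ell}
\newcommand{\Mcal}{\mathcal M}
\newcommand{\Dcal}{\mathcal D}
\newcommand{\Ncal}{\mathcal N}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\Xcal}{\mathcal X}
\newcommand{\Zcal}{\mathcal Z}
\newcommand{\LK}{L_{K3}}
\DeclareMathOperator{\SO}{SO}
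\DeclareMathOperator{\Or}{O}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}
\title[Integral homology of the stacks of polarized K3 surfaces]{Integral homology of the stacks of polarized K3 surfaces in homological degree at most eight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Mcal_{2d}$ be the stack of polarized K3 surfaces of degree $2d$. For every $d$, every $i\leq 8$ and every prime $\ell\geq 23$, we identify $H_i(\Mcal_{2d},\Zl)$, torsion included, with the homology of explicit finite complexes built from the N\'eron--Severi lattices of supersingular K3 surfaces.

The proof rests on a Lefschetz theorem for the supersingular locus in an auxiliary characteristic $p$.

As an application, we determine which rational combinations of Noether--Lefschetz cycles of codimension at most $4$ are integral at $\ell$.
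\end{abstract}
\maketitle

\section*{Introduction}

The integral invariants of a moduli stack are finer than the rational ones, and usually harder to reach. The first to be computed was the Picard group of the stack of elliptic curves, by Mumford \cite{Mum}. For curves of higher genus, the corresponding result depends on Harer's work on the second integral homology of the mapping class group \cite{Har}.

Let $\Mcal_{2d}$ be the stack of complex K3 surfaces with at most rational double points and a primitive polarization of degree $2d$. Its rational cohomology is well understood in low degree. Bruinier \cite{Bru} found the rank of the span of the Noether--Lefschetz divisors, and Maulik and Pandharipande \cite{MaP} conjectured that this span is all of $\Pic(\Mcal_{2d})\otimes\QQ$. Bergeron, Li, Millson and Moeglin \cite{BLMM} proved more generally that Noether--Lefschetz cycles span $H^{2r}(\Mcal_{2d},\QQ)$ for $r\leq 4$.

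On the integral side, Di Lorenzo \cite{DL} gave bases of $\Pic(\Mcal_{2d})$ for $2d=4,6,8$ by using complete intersections. Di Lorenzo, Fringuelli and Vistoli \cite{DFV} then showed that this group is torsion-free for every $d$. We know of no description of the higher integral homology. Unirational parameter spaces cannot give one for all $d$, because the moduli space is of general type for $d>61$ \cite{GHS}. The automorphic methods of \cite{BLMM} see neither the torsion nor the integral lattice. Torsion vanishing theorems such as \cite{LS,CS} need regular coefficients or generic Hecke eigenvalues, and this excludes the classes considered here.

In this paper we describe the integral homology of $\Mcal_{2d}$ in the whole range $i\leq 8$, for all $d$, away from the primes up to $19$.

Fix a prime $\ell\geq 23$. Call a prime $p$ \emph{admissible} if $p\nmid 2d\ell$ and $p$ has order greater than $20$ in $\Fl^\times$. There are infinitely many such primes, and we fix one. A \emph{supersingular lattice} is an even lattice $N$ of signature $(1,21)$ with $N^\vee/N\simeq(\ZZ/p)^{2\sigma}$; the number $\sigma=\sigma(N)$ is its Artin invariant. From chains of supersingular lattices with a primitive vector of square $2d$, we construct in (\ref{par:complex}) complexes $C_\bullet(j)$ of finite free $\Zl$-modules, concentrated in degrees $0,\dots,9-j$. Their definition involves only lattices.

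\begin{thmA}
For every $d\geq 1$ and every $i\leq 8$ there is an isomorphism
\[ H_i(\Mcal_{2d},\Zl)\simeq\bigoplus_{0\leq 2j\leq i}H_{i-2j}(C_\bullet(j)). \]
\end{thmA}

We can also locate the Noether--Lefschetz classes in this description. They are indexed by symmetric integer matrices $A$ of size $r+1$, with even diagonal and first entry $2d$. The class $[\Dcal_A]\in H^{2r}$ counts surfaces with divisor classes $\beta_1,\dots,\beta_r$ such that $(h,\beta_1,\dots,\beta_r)$ has Gram matrix $A$, where $h$ is the polarization; see (\ref{par:NL}). For a supersingular lattice $N$ with $\sigma(N)=r+1$ and a primitive vector $h\in N$ of square $2d$, set
\[ \theta_{N,h}(A)=\sum_{\beta}\ \prod_{i=1}^{r-e(\beta)}(1-p^i). \]
This is a finite sum over the tuples $\beta\in(N^\vee)^r$ such that $(h,\beta)$ has Gram matrix $A$, and $e(\beta)$ is the dimension of the span of $\beta$ in $N^\vee/N$. There are finitely many pairs $(N,h)$ up to isometry.

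\begin{thmB}
Let $r\leq 4$, and let $\alpha=\sum c_A[\Dcal_A]$ be a finite combination of Noether--Lefschetz classes of codimension $r$.
\begin{enumerate}
\item Suppose that $c_A\in\QQ$. Then $\alpha$ comes from $H^{2r}(\Mcal_{2d},\Zl)$ if and only if $\sum c_A\theta_{N,h}(A)\in\Zl$ for all $(N,h)$.
\item Suppose that $c_A\in\ZZ$. Then $\alpha$ is divisible by $\ell^n$ in $H^{2r}(\Mcal_{2d},\Zl)$ if and only if $\ell^n$ divides $\sum c_A\theta_{N,h}(A)$ for all $(N,h)$.
\end{enumerate}
\end{thmB}

By \cite{BLMM} every rational class is such a combination, so Theorem B determines the integral lattice in $H^{2r}(\Mcal_{2d},\QQ)$ at all primes $\ell\geq 23$. We do not treat the smaller primes. Nor do we decide whether the torsion in Theorem A vanishes, or whether the Noether--Lefschetz classes generate the integral lattice. Corollary \ref{cor:theta} turns the last question into one about theta series.

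To prove these results we reduce the moduli space modulo $p$ and show that, in degree at most $8$, it has the same cohomology as its supersingular locus. This locus is glued from the period spaces of Ogus \cite{Ogu}. The eigenvalues of Frobenius on their cohomology remain distinct modulo $\ell$, and this splits the gluing spectral sequence over $\Zl$.

Several ingredients are due to others. The geometry of the supersingular locus is that of Howard and Pappas \cite{HP17}. Li and Zhang \cite{LZha} used Lusztig's eigenvalues \cite{Lus} to prove the rational Tate conjecture for the period spaces, and computed intersection numbers of special divisors on them. Propositions \ref{prop:period} and \ref{prop:theta} are integral versions of their results. Affineness of Ekedahl--Oort strata has been used in a similar way on unitary Shimura varieties, in connection with level raising \cite{LTX}. The idea that the basic locus should generate Tate classes is developed in \cite{XZ}, for the generic part of the rational middle cohomology.

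\subsection*{Structure of the paper}
Section \ref{sec:lattices} defines the complexes $C_\bullet(j)$ and studies the integral cohomology of the period spaces.

Section \ref{sec:recap} collects what we need about $\Mcal_{2d}$ and its reduction modulo $p$.

Section \ref{sec:main} contains the Lefschetz theorem (Theorem \ref{thm:lefschetz}) and the proof of Theorem A (Theorem \ref{thm:main}).

Section \ref{sec:NL} evaluates the Noether--Lefschetz classes on the period spaces and deduces Theorem B.

Throughout, $d$, $\ell$ and $p$ are as above, and $k=\overline{\FF}_p$. For a variety defined over $\FF_{p^2}$, we write $F$ for the $p^2$-Frobenius endomorphism of its base change to $k$. Over $k$, cohomology is \'etale cohomology, and homology is computed by the $\Zl$-dual of $R\Gamma(-,\Zl)$. We omit Tate twists, so $F$ multiplies the class of a codimension $j$ cycle defined over $\FF_{p^2}$ by $p^{2j}$.

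\section{Supersingular lattices and their period spaces}\label{sec:lattices}

This section introduces the two objects that we attach to a supersingular lattice $N$: a module of functions $\Theta_j(N)$ and a smooth projective variety $S_N$. The modules are the coefficients of the complexes $C_\bullet(j)$. They will be identified with the homology of the components of $S_N$ in Proposition \ref{prop:theta}.

\subsection{The complexes $C_\bullet(j)$}

\mypar Let $N$ be a supersingular lattice. Then $1\leq\sigma(N)\leq 10$, and $\Omega=N^\vee/N$ is the non-split quadratic space of dimension $2\sigma(N)$ over $\FF_p$ \cite[\S 3]{Ogu}. The even overlattices $N'\supset N$ are again supersingular. They correspond to the totally isotropic subspaces $I=N'/N$ of $\Omega$, and
\[ N'^\vee/N'=I^\perp/I,\qquad \sigma(N')=\sigma(N)-\dim I. \]

An \emph{orientation} of $N$ is one of the two families of Lagrangian subspaces of $\Omega\otimes k$. By taking preimages in $I^\perp\otimes k$, we identify the orientations of $N'$ with those of $N$.

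\mypar Suppose that $\sigma(N)=j+1$. For $\beta=(\beta_1,\dots,\beta_j)\in(N\otimes\QQ)^j$ put $N_\beta=N+\sum\ZZ\beta_i$, and define
\[
\varphi_N(\beta)=
\begin{cases}
\prod_{i=1}^{\sigma(N_\beta)-1}(1-p^i)&\text{if $N_\beta$ is an even lattice,}\\
0&\text{otherwise.}
\end{cases}
\]
For an arbitrary supersingular lattice $N$, let $\Theta_j(N)$ be the $\Zl$-module of functions on $(N\otimes\QQ)^j$ spanned by the $\varphi_{N'}$ with $N'\supset N$ and $\sigma(N')=j+1$. It is free of finite rank, and it is zero if $\sigma(N)\leq j$. If $N\subset N'$, then $\Theta_j(N')\subset\Theta_j(N)$.

\mypar\label{par:complex} A \emph{flag of length} $a$ is a triple
\[ c=(N_0\subsetneq N_1\subsetneq\dots\subsetneq N_a,\ h,\ o), \]
where the $N_i$ are supersingular lattices, $h\in N_0$ is primitive of square $2d$, and $o$ is an orientation. Since $p\nmid 2d$, the vector $h$ is primitive in every $N_i$.

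The lattices $h^\perp\subset N_i$ are definite, of rank $21$ and bounded determinant. Hence there are finitely many flags up to isometry. Their automorphism groups are finite subgroups of $\mathrm{GL}_{21}(\ZZ)$, so their orders are prime to $\ell$.

Define
\[ C_a(j)=\bigoplus_c\Theta_j(N_a)_{\Aut(c)}, \]
where $c$ runs over the isometry classes of flags of length $a$, and the subscript denotes coinvariants. The differential is $\sum_{i=0}^a(-1)^i\partial_i$, where $\partial_i$ deletes $N_i$. On coefficients, $\partial_i$ is the identity for $i<a$, and $\partial_a$ is the inclusion $\Theta_j(N_a)\subset\Theta_j(N_{a-1})$.

\subsection{Period spaces}

\mypar Let $\Phi$ be the $p$-Frobenius of $\Omega\otimes k$. The \emph{period space} $S_N$ parametrizes the Lagrangians $W\subset\Omega\otimes k$ with $\dim(W+\Phi W)=\sigma(N)+1$. It is smooth and projective of dimension $\sigma(N)-1$. It has one connected component $S_N^o$ for each orientation $o$, and both components are defined over $\FF_{p^2}$.

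For $N'\supset N$, the variety $S_{N'}^o$ is the locus in $S_N^o$ where $W\supset N'/N$. Let $U_N^o\subset S_N^o$ be the complement of the $S_{N'}^o$ with $N'\supsetneq N$. Then
\[ S_N^o=\bigsqcup_{N'\supset N}U_{N'}^o, \]
and $U_N^o$ is the Deligne--Lusztig variety of a Coxeter element of $\SO(\Omega)$. For all this see \cite[\S 4]{Ogu} and \cite[\S 3]{HP14}.

\mypar\label{par:coxeter} We use two results on the Coxeter variety $U=U_N^o$. Let $m$ be its dimension.
\begin{itemize}
\item The group $H^i_c(U,\QQ_\ell)$ vanishes unless $m\leq i\leq 2m$, and $F$ acts on it by $p^{2(i-m)}$ \cite[\S\S 6--7]{Lus}.
\item If $\ell$ does not divide the order of the finite group $\SO(\Omega)$, then $H^*_c(U,\Zl)$ is torsion-free \cite[Remark 2.2]{Dud}.
\end{itemize}
Up to a power of $p$, this order is $(p^\sigma+1)\prod_{i<\sigma}(p^{2i}-1)$ with $\sigma\leq 10$. It is prime to $\ell$ because $p$ is admissible. Hence the first statement also holds with coefficients in $\Fl$.

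Admissibility also implies that $1,p^2,\dots,p^{18}$ are distinct modulo $\ell$. We call $j\in\{0,\dots,9\}$ the \emph{exponent} of the eigenvalue $p^{2j}$.

\begin{prop}\label{prop:period}
The cohomology $H^*(S_N^o,\Zl)$ is torsion-free and concentrated in even degrees, and $F$ acts on $H^{2j}$ by $p^{2j}$. The group $H_{2j}(S_N^o,\Zl)$ is generated by the classes $[S_{N'}^o]$ with $N'\supset N$ and $\sigma(N')=j+1$.
\end{prop}
\begin{proof}
Write $S=S_N^o$ and $m=\dim S$. By (\ref{par:coxeter}), a stratum of dimension $e$ contributes to $H^i(S,\Fl)$ only if $e\leq i\leq 2e$, and then with exponent $i-e\leq i/2$. So every exponent $j$ on $H^i(S,\Fl)$ satisfies $2j\leq i$.

By Poincar\'e duality, $m-j$ is then an exponent on $H^{2m-i}(S,\Fl)$, which gives $2j\geq i$. Therefore $H^{i}(S,\Fl)=0$ for $i$ odd, and $j$ is the only exponent on $H^{2j}(S,\Fl)$. It follows that $H^*(S,\Zl)$ is torsion-free and even.

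Let $S'\subset S$ be the union of the strata of dimension at most $j$. All exponents on $H^{2j}_c(S\setminus S',\Fl)$ are smaller than $j$, so this group maps to zero in $H^{2j}(S,\Fl)$. Thus $H^{2j}(S,\Fl)\to H^{2j}(S',\Fl)$ is injective. Dually, the $j$-dimensional components of $S'$ generate $H_{2j}(S,\Fl)$, and they generate $H_{2j}(S,\Zl)$ by Nakayama's lemma. They are defined over $\FF_{p^2}$, which gives the action of $F$.
\end{proof}

\section{Recap on moduli of polarized K3 surfaces and their reduction}\label{sec:recap}

Here we replace $\Mcal_{2d}$ by an orthogonal Shimura variety and state the known properties of its special fibre that enter the proof. For the complex theory we refer to \cite{Huy}.

\subsection{The complex moduli space}

\mypar Let $\LK$ be the K3 lattice and let $h\in\LK$ be primitive of square $2d$. Put $L=h^\perp$, and give $V=L\otimes\QQ$ the quadratic form $Q(x)=-x^2/2$. Let $D$ be the period domain of $L$, with its two components, and let $\Gamma\subset\Or(\LK)$ be the stabilizer of $h$.

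Both $\Mcal_{2d}$ and $[D/\Gamma]$ have coarse space $\Gamma\backslash D$. Their stabilizers are finite subgroups of $\mathrm{GL}_{21}(\ZZ)$. So the two stacks and the coarse space have the same homology and cohomology with coefficients in $\Zl$, and we identify these groups. We write $\omega$ for the Hodge line bundle and $\lambda$ for its first Chern class.

\mypar\label{par:NL} Let $A$ be a matrix as in the Introduction. A tuple $\beta$ has \emph{type} $A$ if $(h,\beta_1,\dots,\beta_r)$ has Gram matrix $A$. Let $\Dcal_A$ be the quotient stack by $\Gamma$ of the disjoint union of the subdomains $\beta^\perp\subset D$, over all $\beta\in\LK^r$ of type $A$. If it is not empty, it maps to $[D/\Gamma]$ with codimension $t=\operatorname{rk}A-1$. We set
\[ [\Dcal_A]=(-\lambda)^{r-t}\cdot(\text{pushforward of the fundamental class of }\Dcal_A). \]
Orthogonal projection to $V$ identifies the tuples of type $A$ with the tuples $x\in\mu+L^r$ of moment matrix $T$, where $T$ and $\mu\in(L^\vee/L)^r$ are determined by $A$. So $[\Dcal_A]$ is Kudla's special class, denoted $C(T,\mu)$ in \cite{HM}.

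For $r\leq 4$, these classes span $H^{2r}(\Mcal_{2d},\QQ)$. Indeed, by \cite{BLMM} this space is spanned by the irreducible Noether--Lefschetz loci of codimension $r$. By Nikulin's uniqueness theorem for primitive embeddings \cite[Chapter 14]{Huy}, such a locus is determined by the isometry class of its polarized generic Picard lattice. If $A$ is a Gram matrix of this lattice, then $[\Dcal_A]$ is a positive multiple of the locus plus a combination of loci attached to proper overlattices. One concludes by induction on the determinant.

\mypar\label{par:level} Let $G=\SO(V)$, and let $K_0\subset\SO(L\otimes\widehat\ZZ)$ be the subgroup acting by $\pm1$ on $L^\vee/L$. As $L$ contains a hyperbolic plane, strong approximation shows that the Shimura variety of level $K_0$ is $(G(\QQ)\cap K_0)\backslash D$. This is $\Gamma\backslash D$, because $\gamma\mapsto\det(\gamma)\gamma$ maps $\Gamma$ onto $G(\QQ)\cap K_0$.

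Choose a second admissible prime $q\neq p$. Let $K\subset K_0$ be the subgroup acting trivially on $L^\vee/L$ and on $L/qL$. It is neat, and hyperspecial at $p$. The order of $\Delta=K_0/K$ divides $2|\SO_{21}(\FF_q)|$, so it is prime to $\ell$.

Let $\Xcal$ be the smooth integral canonical model over $\ZZ_{(p)}$ of the Shimura variety of level $K$ \cite{Kis,MP16}, and put $X=\Xcal_k$. The group $\Delta$ acts on $\Xcal$, and $\Xcal(\CC)/\Delta=\Gamma\backslash D$.

\subsection{The special fibre}

\mypar\label{par:facts} The scheme $\Xcal$ is the quotient of a $\mathrm{GSpin}$ Shimura variety, which is of Hodge type, by a free action of a finite group. The following facts hold for that cover and descend to $\Xcal$.
\begin{enumerate}
\item Specialization gives an isomorphism $R\Gamma(X,\Zl)\simeq R\Gamma(\Xcal(\CC),\Zl)$, compatible with $\Delta$ and with classes defined on $\Xcal$. The reason is that the cover has a smooth compactification over $\ZZ_{(p)}$ with relative normal crossings boundary \cite{MP19}.
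\item There is a dense open embedding of $X$ in a normal projective variety $\overline X$ with $\dim(\overline X\setminus X)\leq 1$, and a positive power of $\omega$ extends to an ample line bundle on $\overline X$. One takes the normalized special fibre of the minimal compactification \cite{MP19}.
\item There are reduced closed subvarieties
\[ X=X_0\supset X_1\supset\dots\supset X_{10}=Y, \]
where $X_j$ is the locus of height greater than $j$ and has pure dimension $19-j$. The last one is the supersingular locus. For $j<10$, the difference $X_j\setminus X_{j+1}$ is an Ekedahl--Oort stratum; it is smooth and dense in $X_j$ \cite{EvdG,Shen}.
\item For $j<10$, a positive power of $\omega$ has a section on $X_j$ whose zero set is $X_{j+1}$ \cite[\S I.2]{GK}.
\end{enumerate}
By (1) and (\ref{par:level}) we have
\[ H_i(\Mcal_{2d},\Zl)=H_i(X,\Zl)_\Delta,\qquad H^i(\Mcal_{2d},\Zl)=H^i(X,\Zl)^\Delta. \]

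The next lemma is the analogue for $X$ of a theorem of Rudakov, Zink and Shafarevich \cite{RZS}.

\begin{lm}\label{lm:proper}
The variety $X_2$ is proper.
\end{lm}
\begin{proof}
We may work on the $\mathrm{GSpin}$ cover. It is finite over a Siegel moduli space, through the Kuga--Satake abelian scheme $B$. The first cohomology of $B$ is the Clifford algebra of $V$, of dimension $n=2^{21}$.

At a point of finite height $t$, the slopes of $B$ are the numbers $\frac12+\frac1{2t}\sum_{i=1}^t\pm1$, each choice of signs occurring equally often. So the $p$-rank of $B$ is $n/2^t$. At supersingular points it is $0$. Hence it is at most $n/8$ on $X_2$.

Suppose that a $k((s))$-point of $X_2$ does not extend over $k[[s]]$, even after a finite extension. We may assume that $B$ has semistable reduction there, and the reduction is bad. The logarithm of the monodromy is a non-zero nilpotent element of $\mathfrak{so}(V\otimes\QQ_\ell)$, and its rank on the Clifford algebra is the toric rank of the reduction.

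The closure of every non-zero nilpotent orbit contains the minimal one. The minimal orbit is represented by $e_1e_2$, where $e_1,e_2$ span an isotropic plane, and multiplication by $e_1e_2$ has rank $n/4$. So the toric rank is at least $n/4$. It is also at most the $p$-rank of the generic fibre, which is a contradiction.
\end{proof}

\subsection{The supersingular locus}

\mypar\label{par:unif} Let $V'$ be the positive definite quadratic space that is isometric to $V$ at all finite places other than $p$. Put $G'=\SO(V')$, and identify $V'\otimes\Af^p$ with $V\otimes\Af^p$. By \cite{HP17}, and \cite{Shen} for the passage from $\mathrm{GSpin}$ to $\SO$, the completion of $\Xcal_{W(k)}$ along $Y$ is
\[ G'(\QQ)\backslash\bigl(\Ncal\times G(\Af^p)/K^p\bigr). \]
Here $\Ncal$ is a Rapoport--Zink formal scheme with an action of $G'(\QQ_p)$, and $\omega$ is equivariant for this action. The group $\Delta$ acts on the second factor.

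A \emph{vertex lattice} is a $\ZZ_p$-lattice $\Lambda\subset V'\otimes\QQ_p$ with $p\Lambda^\vee\subset\Lambda\subset\Lambda^\vee$. This convention is dual to that of \cite{HP17}. The space $\Lambda^\vee/\Lambda$ is non-split of even dimension, so it has a period space $S_\Lambda$. By \cite[Theorem D]{HP17}, the reduced scheme of $\Ncal$ is covered by closed subvarieties identified with the $S_\Lambda$, and
\[
S_\Lambda\cap S_{\Lambda'}=
\begin{cases}
S_{\Lambda+\Lambda'}&\text{if $\Lambda+\Lambda'$ is integral,}\\
\emptyset&\text{otherwise.}
\end{cases}
\]
In particular, for each $y\in\Ncal(k)$ there is a largest $\Lambda$ with $y\in S_\Lambda$.

\mypar\label{par:frob} Each pair $(g,\Lambda)$ with $g\in G(\Af^p)$ gives a finite map $S_\Lambda\to Y$. This map commutes with $F$.

To see this, recall that a point of $Y(k)$ is represented by a coset $gK^p$ together with a $W(k)$-lattice in $V'\otimes W(k)[1/p]$. The relative $p^2$-Frobenius of the Kuga--Satake variety preserves the tensors and the prime-to-$p$ level structure. So $F$ fixes the coset and applies $\Phi^2$ to the lattice. On $S_\Lambda$, this is the map $W\mapsto\Phi^2W$.

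\mypar\label{par:special} A non-zero $x\in V'\otimes\QQ_p$ is a quasi-endomorphism of the universal $p$-divisible group on $\Ncal$. Let $\Zcal(x)$ be the locus where it is an endomorphism. We use three facts.
\begin{itemize}
\item The locus $\Zcal(x)$ is a Cartier divisor, possibly empty, with normal bundle $\omega^{-1}$ \cite{LZha,HM}.
\item The intersection of the $\Zcal(x)$ over a non-integral lattice is empty, since $Q(x)=x\circ x$.
\item The scheme-theoretic intersection of the $\Zcal(x)$ over a vertex lattice $\Lambda$ is reduced and equal to $S_\Lambda$ \cite[\S 4.2]{LZhu}.
\end{itemize}

For $m>0$ and $\mu\in L^\vee/L$, the global special divisor $\Zcal(m,\mu)\to\Xcal$ is finite and unramified, and \'etale locally a Cartier divisor \cite[\S 2]{HM}. By its moduli description, its pullback to $\Ncal\times\{gK^p\}$ is the disjoint union of the $\Zcal(x)$, over the $x\in V'$ with $Q(x)=m$ and $x\in g(\mu+L\otimes\widehat\ZZ^p)$.

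\section{Integral homology of $\Mcal_{2d}$ in degree at most eight}\label{sec:main}

We first compare $X$ with $Y$ (Theorem \ref{thm:lefschetz}). We then express the pieces of $Y$ and their homology in terms of supersingular lattices (Lemma \ref{lm:flags} and Proposition \ref{prop:theta}). Theorem \ref{thm:main} puts these steps together.

\subsection{A Lefschetz theorem for the supersingular locus}

\begin{thm}\label{thm:lefschetz}
For $i\leq 8$, the maps $H^i(X,\Zl)\to H^i(Y,\Zl)$ and $H_i(Y,\Zl)\to H_i(X,\Zl)$ are isomorphisms.
\end{thm}
\begin{proof}
Let $\overline X_1$ be the closure of $X_1$ in $\overline X$. By Lemma \ref{lm:proper}, each $X_j$ with $j\geq 2$ is closed in $\overline X$. So $\overline X\setminus Y$ is stratified by
\[ R_0=\overline X\setminus\overline X_1,\qquad R_1=\overline X_1\setminus X_2,\qquad R_j=X_j\setminus X_{j+1}\quad(2\leq j\leq 9). \]

We claim that all these strata are affine. For $j\geq 2$, the stratum $R_j$ is the non-vanishing locus of a section of an ample bundle on the projective variety $X_j$.

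For $j=0$, a power of the section in (\ref{par:facts})(4) extends to the normal variety $\overline X$, because the boundary has codimension at least $2$. Its zero set has pure dimension $18$, so no component lies in the boundary. Thus $\overline X_1$ is the support of an ample Cartier divisor, and $R_0$ is affine.

For $j=1$, let $\nu\colon Z\to\overline X_1$ be the normalization. In the same way, a power of the section on $X_1$ extends to $Z$, and its zero set is the closure of $\nu^{-1}(X_2)$. This set is already closed. Hence $\nu^{-1}(R_1)$ is affine, and so is $R_1$ by Chevalley's theorem. This proves the claim.

Let $\iota\colon X\to\overline X$ be the inclusion and put $\mathcal K=R\iota_*\Fl$. We use the perverse $t$-structure \cite[\S\S 4.1--4.2]{BBD}. Since $X$ is smooth of dimension $19$, we have $\mathcal K\in{}^pD^{\geq 19}$. Restriction to a Cartier divisor lowers such a bound by at most one, so $\mathcal K|_{R_1}\in{}^pD^{\geq 18}$. For $j\geq 2$, the restriction $\mathcal K|_{R_j}$ is the constant sheaf on a smooth variety of dimension $19-j$. In all cases $\mathcal K|_{R_j}\in{}^pD^{\geq 19-j}$.

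By Artin vanishing, $H^i_c(R_j,\mathcal K)=0$ for $i<19-j$. Therefore
\[ H^i(X,Y;\Fl)=H^i_c(\overline X\setminus Y,\mathcal K)=0\qquad\text{for }i<10. \]
The perfect complex $R\Gamma(X,Y;\Zl)$ can thus be represented by free modules in degrees at least $10$. Both statements follow from the long exact sequences of the pair.
\end{proof}

\subsection{The pieces of the supersingular locus}

\mypar Let $E=\QQ h\oplus V'$ be the orthogonal sum, with $h^2=2d$ and $x^2=-2Q(x)$ for $x\in V'$. Let $\varepsilon$ be the isometry of $E$ that fixes $h$ and acts by $-1$ on $V'$. Since $\dim V'$ is odd, $\Or(V')=G'(\QQ)\times\langle\varepsilon\rangle$.

For $g\in G(\Af^p)$ and a vertex lattice $\Lambda$, define a lattice $N=N(g,\Lambda)\subset E$ by
\[ N\otimes\ZZ_p=\ZZ_ph\oplus\Lambda,\qquad N\otimes\widehat\ZZ^p=g(\LK\otimes\widehat\ZZ^p), \]
where $g$ acts trivially on $h$. This is a supersingular lattice in which $h$ is primitive. We have $N^\vee/N=\Lambda^\vee/\Lambda$, so $S_N=S_\Lambda$.

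\begin{lm}\label{lm:flags}
Every supersingular lattice with a primitive vector of square $2d$ embeds in $E$ so that this vector goes to $h$, and the embedding is unique up to $\Or(V')$. Moreover, $(gK_0^p,\Lambda)\mapsto N(g,\Lambda)$ is a bijection onto the set of $\langle\varepsilon\rangle$-orbits of supersingular lattices in $E$ in which $h$ is primitive.
\end{lm}
\begin{proof}
Let $(N,h)$ be such a pair and let $v\neq p$ be a prime. The lattices $N\otimes\ZZ_v$ and $\LK\otimes\ZZ_v$ are even and unimodular, with the same rank and the same determinant up to squares. Hence they are isometric. By Eichler's criterion, the isometry can be chosen to preserve $h$.

It follows that $h^\perp\otimes\QQ$ is isometric to $V'$ at all places other than $p$. By Hilbert reciprocity and the Hasse--Minkowski theorem, it is isometric to $V'$. This gives the first statement.

Now let $N\subset E$. As $2d$ is a unit at $p$, we have $N\otimes\ZZ_p=\ZZ_ph\oplus\Lambda$ for a unique vertex lattice $\Lambda$. The local isometries give $N\otimes\widehat\ZZ^p=g(\LK\otimes\widehat\ZZ^p)$ with $g\in\Or(V\otimes\Af^p)$. We can make $\det g=1$ by composing, where needed, with the reflection in a root of $L$. Finally, $K_0^p$ is exactly the group of elements of $G(\Af^p)$ that send $\LK\otimes\widehat\ZZ^p$ to itself or to its image under $\varepsilon$.
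\end{proof}

\mypar\label{par:z} Let $N=N(g,\Lambda)$. For $\beta\in N^\vee$ with projection $x\in V'$, let $z(\beta)\in H^2(S_N^o,\Zl)$ be the first Chern class of $\Ocal(\Zcal(x))|_{S_N^o}$. If $x=0$, put $z(\beta)=-\lambda$. By (\ref{par:special}), for every even overlattice $N'\supset N$ we have
\[
z(\beta)|_{S_{N'}^o}=
\begin{cases}
-\lambda&\text{if }\beta\in N',\\
[S^o_{N'+\ZZ\beta}]&\text{if $\beta\notin N'$ and $N'+\ZZ\beta$ is even,}\\
0&\text{otherwise.}
\end{cases}
\]

\begin{lm}\label{lm:degree}
If $m=\sigma(N)-1$, then $\int_{S_N^o}(-\lambda)^m=\prod_{i=1}^m(1-p^i)$.
\end{lm}
\begin{proof}
The case $m=0$ is clear. For $m=1$, choose a vertex lattice contained in $\Lambda$ whose period space is a surface. A family of Lagrangians in dimension $6$ is a $\PP^3$. In it, the component of that period space is the Fermat surface of degree $p+1$, and $S_N^o$ is a line \cite[\S 3]{HP14}. Such a line has self-intersection $1-p$. By (\ref{par:z}), this is the degree of $-\lambda$ on it.

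For $m\geq 1$, the number of isotropic lines in $\Omega=N^\vee/N$ is
\[ n_m=\frac{(p^{m+1}+1)(p^m-1)}{p-1}. \]
Let $\Sigma$ be the sum of the classes of the corresponding divisors of $S_N^o$. These divisors span $H^2(S_N^o,\QQ_\ell)$ by Proposition \ref{prop:period}, and $\SO(\Omega)$ permutes them transitively. So $\Sigma$ spans the invariants. The class $\lambda$ is non-zero, and it is invariant because every element of $\SO(\Omega)$ lifts to the stabilizer of $\Lambda$ in $G'(\QQ_p)$. Hence $\Sigma=c_m\lambda$ for some $c_m$. The case $m=1$ gives $c_1=(p^2+1)/(p-1)$.

Let $m\geq 2$, and restrict $\Sigma$ to the divisor attached to an isotropic line $I$. Each isotropic plane through $I$ contains $p$ other lines. By (\ref{par:z}) the restriction is therefore $-\lambda+p\Sigma'$, where $\Sigma'$ is the analogous class on that divisor. So $c_m=pc_{m-1}-1$, and by induction $c_m=(p^{m+1}+1)/(p-1)$.

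Thus the degree of $\lambda^m$ is $n_m/c_m=p^m-1$ times the degree of $\lambda^{m-1}$ on one of the divisors. The formula follows by induction.
\end{proof}

\begin{prop}\label{prop:theta}
If $N'\supset N$ has $\sigma(N')=j+1$, then for all $\beta\in(N^\vee)^j$
\[ \int_{S_{N'}^o}z(\beta_1)\cdots z(\beta_j)=\varphi_{N'}(\beta). \]
There is an isomorphism $H_{2j}(S_N^o,\Zl)\simeq\Theta_j(N)$ sending each $[S_{N'}^o]$ to $\varphi_{N'}$.
\end{prop}
\begin{proof}
Apply (\ref{par:z}) to $\beta_1,\dots,\beta_j$ in turn. Each step either gives zero, or contributes a factor $-\lambda$, or replaces the current period space by a divisor in it. The integral is therefore zero if $N'_\beta$ is not even. Otherwise it is the degree of the top power of $-\lambda$ on $S^o_{N'_\beta}$, and Lemma \ref{lm:degree} gives the formula.

Send $\gamma\in H_{2j}(S_N^o,\Zl)$ to the function $\beta\mapsto\langle z(\beta_1)\cdots z(\beta_j),\gamma\rangle$ on $(N^\vee)^j$, extended by zero. All the $\varphi_{N'}$ are supported on $(N^\vee)^j$. So the image of this map is $\Theta_j(N)$, by the formula and Proposition \ref{prop:period}.

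The class of every $S_{N''}^o\subset S_N^o$ of codimension $j$ is one of the products $z(\beta_1)\cdots z(\beta_j)$: take for $\beta$ a lift of a basis of $N''/N$. By Proposition \ref{prop:period} and Poincar\'e duality, these classes generate $H^{2j}(S_N^o,\Zl)$. As the homology is torsion-free, our map is injective.
\end{proof}

\subsection{Computation of the homology}

The following statement contains Theorem A.

\begin{thm}\label{thm:main}
For $i\leq 8$ we have
\begin{align*}
H_i(\Mcal_{2d},\Zl)&\simeq\bigoplus_{0\leq 2j\leq i}H_{i-2j}(C_\bullet(j)),\\
H^i(\Mcal_{2d},\Zl)&\simeq\bigoplus_{0\leq 2j\leq i}H^{i-2j}\bigl(\Hom(C_\bullet(j),\Zl)\bigr).
\end{align*}
The $j$-th summand of $H^i(\Mcal_{2d},\Zl)=H^i(X,\Zl)^\Delta$ is the kernel of $F-p^{2j}$. If $\sigma(N)=j+1$, the element $\varphi_N\in C_0(j)$ attached to $(N,h,o)$ corresponds to the image of the fundamental class of $S_N^o$.
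\end{thm}
\begin{proof}
Consider the chains $c=(gK^p;\ \Lambda_0\subsetneq\dots\subsetneq\Lambda_a)$ of vertex lattices, and put $S_c=S_{\Lambda_a}$. The group $G'(\QQ)$ has finitely many orbits on these chains. The stabilizers are finite because $V'$ is definite, and hence trivial because $K$ is neat. Set
\[ Y_a=G'(\QQ)\Big\backslash\bigsqcup_cS_c. \]
This is a finite disjoint union of period spaces. Deleting lattices makes $Y_\bullet$ a semi-simplicial scheme, with finite maps $\pi_a\colon Y_a\to Y$. Everything is compatible with $\Delta$, and with $F$ by (\ref{par:frob}).

Take a point of $Y(k)$ and lift it to $(y,gK^p)$. The fibre of $Y_\bullet$ over it is the set of strict chains in the poset of vertex lattices $\Lambda$ with $y\in S_\Lambda$. This poset has a largest element by (\ref{par:unif}), so its order complex is contractible. Therefore the complex of sheaves
\[ 0\to\Zl\to\pi_{0*}\Zl\to\pi_{1*}\Zl\to\dots\to\pi_{9*}\Zl\to0 \]
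is exact. We obtain a spectral sequence
\[ E^1_{a,b}=H_b(Y_a,\Zl)\ \Longrightarrow\ H_{a+b}(Y,\Zl), \]
and a similar one in cohomology.

By Proposition \ref{prop:period}, only the rows $b=2j$ with $0\leq j\leq 9$ are non-zero. On the row $b=2j$, the endomorphism $F$ acts by the scalar $p^{2j}$; in homology we let it act by pushforward. The differences of these scalars are units in $\Zl$. So all differentials between distinct rows vanish. For the same reason, the filtration on the abutment splits into the eigenspaces of $F$. Hence
\[ H_i(Y,\Zl)=\bigoplus_jH_{i-2j}(E^1_{\bullet,2j}). \]

For $i\leq 8$ the left side is $H_i(X,\Zl)$, by Theorem \ref{thm:lefschetz}. Taking $\Delta$-coinvariants is exact, so it remains to identify $(E^1_{\bullet,2j})_\Delta$ with $C_\bullet(j)$.

Passing to $\Delta$-coinvariants replaces $K^p$ by $K_0^p$:
\[ (E^1_{a,2j})_\Delta=\Bigl(\bigoplus_{(gK_0^p,\Lambda_\bullet,o)}H_{2j}(S^o_{\Lambda_a},\Zl)\Bigr)_{G'(\QQ)}. \]
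By Lemma \ref{lm:flags}, the index set is the set of $\langle\varepsilon\rangle$-orbits of flags $(N_\bullet,h,o)$ in $E$. The involution $\varepsilon$ fixes every vertex lattice and acts trivially on its period space. The isomorphisms of Proposition \ref{prop:theta} are defined on generators by $[S^o_{N'}]\mapsto\varphi_{N'}$, so they commute with isometries and with inclusions of lattices. We get
\[ (E^1_{a,2j})_\Delta\simeq\Bigl(\bigoplus_{(N_\bullet,h,o)\text{ in }E}\Theta_j(N_a)\Bigr)_{\Or(V')}=C_a(j), \]
compatibly with the differentials. The last equality is the first statement of Lemma \ref{lm:flags}.

In cohomology the rows are the duals of the $E^1_{\bullet,2j}$, and their $\Delta$-invariants are the complexes $\Hom(C_\bullet(j),\Zl)$. The last two assertions of the theorem hold by construction.
\end{proof}

\section{Computations with Noether--Lefschetz classes}\label{sec:NL}

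We now compute the degree of a Noether--Lefschetz class on a period space (Proposition \ref{prop:NL}). Together with Theorem \ref{thm:main}, this gives Theorem B and some consequences.

\subsection{Degrees on the period spaces}

\begin{prop}\label{prop:NL}
The class $[\Dcal_A]\in H^{2r}(X,\Zl)$ lies in the kernel of $F-p^{2r}$. If $N=N(g,\Lambda)$ has $\sigma(N)=r+1$, then
\[ \int_{S_N^o}[\Dcal_A]=\theta_{N,h}(A). \]
\end{prop}
\begin{proof}
We extend $[\Dcal_A]$ to $\Xcal$, by a cohomological version of the construction of \cite{HM}. Let $(T,\mu)$ be as in (\ref{par:NL}), and let $m_1,\dots,m_r$ be the diagonal entries of $T$.

If $m_i>0$, the map $f\colon\Zcal(m_i,\mu_i)\to\Xcal$ is \'etale locally a Cartier divisor. So it has a fundamental class in $H^2(\Zcal(m_i,\mu_i),f^!\Zl(1))$, which can be pulled back along any base change. If $(m_i,\mu_i)=(0,0)$, then $\Zcal(m_i,\mu_i)=\Xcal$, and we use the class $-\lambda$. In the remaining cases $\Zcal(m_i,\mu_i)$ is empty.

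The product of these $r$ classes is supported on the fibre product of the $\Zcal(m_i,\mu_i)$ over $\Xcal$. On this fibre product, the moment matrix of the $r$ special endomorphisms is locally constant. We keep the part where it equals $T$ and push it forward to $H^{2r}(\Xcal,\Zl(r))$.

Over $\CC$, this part is the pullback of $\Dcal_A$, which is smooth of codimension $t$, and the excess bundle is $(\omega^{-1})^{\oplus(r-t)}$. So our class restricts to $[\Dcal_A]$. It is defined over $\ZZ_{(p)}$, which proves the first statement.

By (\ref{par:special}), its pullback to $S_N^o$ is
\[ \sum_x\prod_{i=1}^rc_1\bigl(\Ocal(\Zcal(x_i))\bigr), \]
where a factor with $x_i=0$ stands for $-\lambda$. Here $x$ runs over the tuples in $V'^r$ of moment matrix $T$ with $x_i\in g(\mu_i+L\otimes\widehat\ZZ^p)$. Only tuples in $(\Lambda^\vee)^r$ can contribute, and these are exactly the projections of the tuples $\beta\in(N^\vee)^r$ of type $A$.

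By Proposition \ref{prop:theta}, the degree is $\sum_\beta\varphi_N(\beta)$. For $\beta$ of type $A$, the lattice $N_\beta$ is even and $\sigma(N_\beta)-1=r-e(\beta)$. So this sum is $\theta_{N,h}(A)$.
\end{proof}

\mypar For divisors the formula is particularly simple. If $r=1$, so that $\sigma(N)=2$, then
\[ \theta_{N,h}(A)=\#\{\beta\in N^\vee\text{ of type }A\}-p\cdot\#\{\beta\in N\text{ of type }A\}. \]

\subsection{The integral lattice}

\begin{proof}[Proof of Theorem B]
By Theorem \ref{thm:main}, the kernel of $F-p^{2r}$ on $H^{2r}(\Mcal_{2d},\Zl)$ is the direct summand
\[ P=\Hom\bigl(H_0(C_\bullet(r)),\Zl\bigr). \]
It is torsion-free, and it contains all the $[\Dcal_A]$ by Proposition \ref{prop:NL}. These classes span the rational cohomology by (\ref{par:NL}), so the other summands are finite. Thus $P$ maps isomorphically onto the image of $H^{2r}(\Mcal_{2d},\Zl)$ in $H^{2r}(\Mcal_{2d},\QQ_\ell)$.

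The module $H_0(C_\bullet(r))$ is generated by the elements $\varphi_N$ attached to the flags $(N,h,o)$ with $\sigma(N)=r+1$. Indeed, if $N_0\subsetneq N$, the flag $N_0\subsetneq N$ makes $\varphi_N\in\Theta_r(N_0)$ homologous to $\varphi_N\in\Theta_r(N)$.

Hence an element of $P\otimes\QQ$ lies in $\ell^nP$ if and only if its values on these generators lie in $\ell^n\Zl$. By Proposition \ref{prop:NL}, the value of $\alpha$ on $\varphi_N$ is $\sum c_A\theta_{N,h}(A)$. The case $n=0$ gives (1). As $P$ is a direct summand, the general case gives (2).
\end{proof}

\begin{cor}
Let $r\leq 4$ and $\ell\geq 23$. For every $d$, the Noether--Lefschetz classes generate a torsion-free submodule of $H^{2r}(\Mcal_{2d},\Zl)$, and $\lambda^r$ is not divisible by $\ell$, even modulo torsion.
\end{cor}
\begin{proof}
The submodule is contained in $P$. Let $A_0$ be the matrix whose only non-zero entry is the first one. Then $[\Dcal_{A_0}]=(-\lambda)^r$. Since $h^\perp\subset N$ is definite, the only tuple of type $A_0$ in $N^\vee$ is zero. So $\theta_{N,h}(A_0)=\prod_{i=1}^r(1-p^i)$, which is a unit in $\Zl$.
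\end{proof}

\begin{cor}\label{cor:theta}
Let $r\leq 4$, and let $\mathsf T_r$ be the $\Zl$-module of functions of $A$ spanned by the $\theta_{N,h}$.
\begin{enumerate}
\item Modulo torsion, $H_{2r}(\Mcal_{2d},\Zl)$ is generated by the $r$-dimensional period spaces in characteristic $p$.
\item Pairing with the classes $[\Dcal_A]$ identifies $H_{2r}(\Mcal_{2d},\Zl)/\mathrm{torsion}$ with $\mathsf T_r$. In particular, $\mathsf T_r$ does not depend on the admissible prime $p$.
\item The Noether--Lefschetz classes generate $H^{2r}(\Mcal_{2d},\Zl)$ modulo torsion if and only if every $\Zl$-valued function in $\mathsf T_r\otimes\QQ$ belongs to $\mathsf T_r$.
\end{enumerate}
\end{cor}
\begin{proof}
We saw that the summands with $j<r$ in Theorem \ref{thm:main} are finite for $i=2r$, and that $H_0(C_\bullet(r))$ is generated by the period spaces. This gives (1).

The pairing is injective modulo torsion by (\ref{par:NL}), and its image is $\mathsf T_r$ by (1) and Proposition \ref{prop:NL}. This gives (2).

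By (2), $P$ is the dual of $\mathsf T_r$, and $[\Dcal_A]$ is evaluation at $A$. These evaluations generate $P$ if and only if they have no common non-zero kernel on $\mathsf T_r/\ell\mathsf T_r$. That is the condition in (3).
\end{proof}

\end{document}
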